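# Spectrally pure, polarization entangled photon pairs with superlinear brightness from a phase-chirped waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract:** Waveguide sources of entangled photons rely on group-velocity walk-off for their spectral purity, so their brightness grows only linearly with the length $L$. Waveguides without walk-off are brighter, but existing designs for them do not reach a single spectral mode. Here we give a pump spectrum and a closed-form poling chirp that remove this conflict. In the standard low-gain model, with dispersion kept to all orders, we prove that the source emits unfiltered singlet pairs with purity arbitrarily close to one and brightness proportional to $L^{3/2}$, the best possible exponent. If the pump is sufficiently less dispersive than the photons, purity $1-\varepsilon$ is reached at a brightness of order $[L/\ln(1/\varepsilon)]^{3/2}$. All results are theoretical.

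## 1. Introduction

Multi-photon experiments need pair sources that are at once entangled, spectrally pure, efficiently heralded and bright. Meyer-Scott *et al.* [1] combined these properties by placing a potassium titanyl phosphate (KTP) waveguide in a Sagnac loop. They measured 96 % fidelity, 82 % Hong-Ou-Mandel (HOM) visibility, 43 % Klyshko efficiency and $2.9\times10^6$ pairs/(mode·s·mW). Their brightness advantage over bulk crystals rests in part on a pair rate proportional to the waveguide length.

Later sources improved the photon quality by giving the nonlinearity a Gaussian profile [2]. Faleo *et al.* report 98.5 % unfiltered HOM visibility from crystals designed for 99.99 % purity [3]. Grayson *et al.* combine 99.1 % entanglement visibility with 68 % heralding efficiency [4]. The method has also reached thin-film lithium niobate waveguides [5,6]. All these sources use the walk-off between signal and idler to remove spectral correlations. Walk-off limits the brightness to linear growth, and the Gaussian profile gives up part of that.

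Here we obtain purity from group-velocity dispersion instead, in a waveguide with no walk-off. The key is a phasematching function that is exponential in the phase mismatch, which we produce by chirping the poling period at constant duty cycle. To our knowledge this is the first single-pass design shown to combine purity tending to one with superlinear brightness.

## 2. Brightness of single-mode waveguide sources

We use the usual first-order description of parametric down-conversion (PDC). It neglects loss, multi-pair emission, higher poling harmonics and the frequency dependence of the mode overlap.

Let $x$ and $y$ be the signal and idler detunings, each ranging over an interval (its band) around zero, and let $w=x+y$. For $j=p,s,i$, write the propagation constant as $k_j(\omega_j+u)=k_j(\omega_j)+u/v+K_j(u)$, where $v$ is a common reference velocity. The nominal poling period $\Lambda$ cancels the mismatch at the central frequencies, leaving

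$$D(x,y)=K_s(x)+K_i(y)-K_p(x+y).\tag{1}$$

The waveguide occupies $|z|\le\ell=L/2$. Its poling has a complex envelope $g(z)$ with $|g|\le1$, where $g=1$ is uniform poling. If $\alpha$ is the pump spectrum at $z=0$, the joint spectral amplitude is

$$f(x,y)=\alpha(x+y)\,\phi(D(x,y)),\qquad \phi(k)=\int_{-\ell}^{\ell}g(z)e^{ikz}\,dz .\tag{2}$$

We define the brightness and the purity as

$$B=\|f\|^2/\|\alpha\|^2,\qquad P=\sum_n\lambda_n^2,\tag{3}$$

with $L^2$ norms and normalized Schmidt weights $\lambda_n$ of $f$. Multiplying $B$ by a constant, set by the nonlinearity, mode area and wavelengths, gives the number of pairs per unit pump energy.

Two ceilings hold for every pump and every poling (see appendix):

$$B\le 2\pi L/\Delta\beta\qquad\text{if }|K_s'(x)-K_i'(y)|\ge\Delta\beta>0\text{ on the bands},\tag{4}$$

$$B\le\sqrt{8\pi/h}\;L^{3/2}\qquad\text{if }K_s''(x)+K_i''(y)\ge2h>0\text{ on the bands}.\tag{5}$$

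Sources with a fixed walk-off $\Delta\beta$, including that of Ref. [1], are confined by Eq. (4). The $L^{3/2}$ law is familiar for broadband, highly multimode PDC [7]. The difficulty is to reach it with pure photons, since filtering for purity lowers the Klyshko efficiency [8].

The closest earlier work uses complete group-velocity matching, where all three fields travel at the same speed. Garay-Palmett *et al.* proposed phasematching at such an isolated point for four-wave mixing, and calculated a purity of 0.88 [9]. Horoshko *et al.* found two or three modes for PDC in lithium niobate [10]. Quesada and Brańczyk proved that, without group-velocity dispersion, only Gaussian pumps and phasematching functions factorize $f$ [11]. They also found that dispersion spoils this factorization. We show that in the presence of dispersion a different function takes over the role of the Gaussian.

## 3. Design

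### 3.1. Setup

We keep the Sagnac loop of Refs. [1,12] and omit the narrowband filters. The waveguide is operated at complete group-velocity matching, $K_j(0)=K_j'(0)=0$. Matching of the pump to the subharmonic has been demonstrated in thin-film lithium niobate [13].

We assume that $K_s''$ and $K_i''$ have the same sign and take it to be positive. For the negative sign, replace $K_j$ by $-K_j$ and conjugate $g$.

The design has one free parameter, $\nu\ge2$. The pump is transform limited at the center of the waveguide, with spectrum

$$\alpha(w)=e^{-\gamma K_p(w)},\qquad \gamma=\frac{3\ell}{4(2\nu+1)} .\tag{6}$$

The domains follow the sign of $\cos[2\pi z/\Lambda-\theta(z)]$, so that $g=e^{i\theta}$, with

$$\theta(z)=\frac z\ell-2\arctan\frac z\gamma+\nu\ln\frac{\ell+z}{\ell-z}.\tag{7}$$

The whole waveguide is thus poled at full strength. The chirp diverges at the two end points, and the appendix gives a bounded version with nearly the same performance.

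### 3.2. Differences to sources with walk-off

The design rests on the identity

$$e^{-\gamma K_p(x+y)}\,e^{-\gamma D(x,y)}=e^{-\gamma K_s(x)}\,e^{-\gamma K_i(y)},\tag{8}$$

which holds for any dispersion. It is the same mechanism that makes Boltzmann weights factorize for an additive energy. An exponential phasematching function and the pump of Eq. (6) therefore give a product state.

No finite waveguide has $\phi(k)\propto e^{-\gamma k}$ for all $k$, because $\phi$ is bounded. But if $D$ has a minimum at the operating point, no photon pair probes $k<0$, and we may choose $\phi$ freely there. Equation (7) uses this freedom. For all $k\ge0$ it gives (see appendix)

$$\begin{gathered}\phi(k)=Ae^{-\gamma k}+E(k),\qquad A\ge4\pi\gamma e^{-3/4},\\ |E(k)|\le\frac{\delta}{k+1/\ell},\qquad \delta^2=39(1+\nu^2)e^{-2\pi\nu}.\end{gathered}\tag{9}$$

The error falls exponentially with $\nu$, while the amplitude falls only as $1/\nu$.

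Physically, the center of the waveguide is phasematched, and the outer parts are detuned to mismatches that no pair can have. Switching off an interaction by detuning is known from chirped frequency converters [14]. The last term of Eq. (7) is Carleman's quenching function from the theory of analytic continuation [15].

### 3.3. Distinguishability in time and frequency

The two directions around the loop must produce the same amplitude. Reversing the direction replaces $g(z)$ by $g^*(-z)$. Since $\theta$ is odd, this leaves $g$ unchanged. With balanced pumping and ideal loop optics, the pair state is

$$|\psi\rangle\propto\int dx\,dy\,f(x,y)\left(\hat a^\dagger_{H,x}\hat b^\dagger_{V,y}-\hat a^\dagger_{V,x}\hat b^\dagger_{H,y}\right)|0\rangle .\tag{10}$$

This is an exact polarization singlet for every $\nu$. Both photons leave in single guided modes and meet no filter, so the design itself costs no Klyshko efficiency. The HOM visibility between corresponding photons heralded from two such sources equals $P$ [16].

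If signal and idler share one mode, as in degenerate type-0 PDC, they can be separated by time-reversed HOM interference [17]. Four copies of the process then give Eq. (10) with the same $f$.

### 3.4. Results

We begin with quadratic dispersion on unbounded bands: $K_s=ax^2$, $K_i=by^2$ and $K_p=cw^2$, with $a,b>0$. Suppose that

$$0<c<m\equiv\frac{ab}{a+b}.\tag{11}$$

For a degenerate process, this says that the pump has less than half the group-velocity dispersion of the photons, with the same sign. Define $r>0$ by

$$r^2=\frac{3(2\nu+1)(1+\nu^2)}{\sqrt{1-c/m}}\,e^{-2\pi\nu}.\tag{12}$$

Our main result is that, for every $L$ and every $\nu\ge2$ with $r<1$, the source of Eqs. (6) and (7) satisfies

$$\boxed{\;P\ge1-2r^2,\qquad B\ge10.1\,(1-r)^2\sqrt{\frac{c}{ab}}\left(\frac{L}{2\nu+1}\right)^{3/2}.\;}\tag{13}$$

Purity $1-\varepsilon$ needs only $\nu=(1+o(1))\ln(1/\varepsilon)/2\pi$. Hence, for small $\varepsilon$,

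$$B\ge56\sqrt{\frac{c}{ab}}\left(\frac{L}{\ln(1/\varepsilon)}\right)^{3/2}.\tag{14}$$

This lies within a logarithmic factor of the ceiling (5), which applies to sources of any purity.

The scaling does not depend on the quadratic approximation. Let the bands be fixed and compact. Let the $K_j$ be any twice continuously differentiable functions with $K_j(0)=K_j'(0)=0$, and with $K_s'',K_i''>0$ on the bands. Then two statements hold for $0<\varepsilon<1/2$.

**(i)** Suppose $K_p(w)\ge qw^2$ and $D\ge q(x^2+y^2)$ on the bands, for some $q>0$. Then the same design gives $P\ge1-\varepsilon$ and $B\ge C[L/\ln(1/\varepsilon)]^{3/2}$ for all $L\ge L_0\ln(1/\varepsilon)$. The constants $C,L_0>0$ depend only on the dispersion.

**(ii)** With no condition on the pump dispersion, a truncated pump and a shifted nominal period give $P\ge1-\varepsilon$ and $B\ge C_\varepsilon L^{3/2}$ for all sufficiently large $L$. Here $C_\varepsilon$ is bounded below by a constant times a power of $\varepsilon$.

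By Eq. (5), the exponent $3/2$ is optimal in both cases.

Two further results show that neither ingredient of the design is arbitrary. First, under Eq. (11) and for a smooth pump, the exponential is the only analytic phasematching function that factorizes $f$ exactly. In particular, a Gaussian never does.

Second, no other poling produces this exponential more brightly, to leading order. Suppose that $|g|\le1$ and that, for some $A,\gamma>0$,

$$\int_0^\infty|\phi(k)-Ae^{-\gamma k}|^2\,dk\le\rho^2\,\frac{A^2}{2\gamma}.$$

The brightness of the corresponding product state is proportional to $A^2\gamma^{-1/2}$. As $\rho\to0$,

$$A^2\gamma^{-1/2}\le(1+o(1))\,16\pi^2e^{-3/2}\left(\frac{3\pi L}{16\ln(1/\rho)}\right)^{3/2},\tag{15}$$

and Eq. (7) attains this bound, including its constant.

### 3.5. Comparison with other sources

We compare designs within the same model and at equal nonlinear coupling (see Table 1 in the appendix). As an illustration we take $a=b=400$ fs²/mm, $c=150$ fs²/mm and the 9 mm length of Ref. [1]. With $\nu=2.5$, Eq. (13) guarantees $P>99.99\,\%$ and $B\ge0.56$ mm²/fs.

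The KTP waveguide of Ref. [1] has a walk-off of about 270 fs/mm. By Eq. (4), no pump or poling can take it above $0.21$ mm²/fs, at any purity. Our design exceeds this ceiling by a factor of more than 2.6, and the factor grows as $\sqrt L$.

One could instead keep the Gaussian design [2–6] and reduce its walk-off, but dispersion then limits the purity. For $a=b$, symmetric walk-off and a profile $e^{-z^2/2\sigma^2}$, a leading-order expansion gives

$$1-P\approx\frac{2(a+c)^2}{\sigma^2\Delta\beta^4},\qquad B\approx\frac{2\pi^{3/2}\sigma}{\Delta\beta}.\tag{16}$$

This is an estimate, not a bound. It indicates that the brightness of the Gaussian design falls as $\varepsilon^{1/4}$, where ours falls only logarithmically. With $\sigma\approx L/6$ as in Ref. [3], purity 99.99 % allows $B\approx0.073$ mm²/fs. Our guaranteed value is more than seven times higher.

The price is bandwidth. The example needs a 22 fs pump and emits photons about 100 nm wide at 1550 nm. The bandwidths shrink as $L^{-1/2}$. Cavity and multi-pass sources lie outside this comparison.

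## 4. Conclusion

We have shown that a single-pass waveguide can emit unfiltered singlet pairs with purity arbitrarily close to one and brightness growing as $L^{3/2}$. This exceeds the linear law of sources based on a fixed walk-off, and no pump or poling can improve the exponent.

Several points remain open. Our dispersion values are illustrative, and we have not identified a fabricated waveguide that satisfies Eq. (11). Statement (ii) covers other degenerate operating points with nonzero photon dispersion, but its constant can be much smaller. We have proved that the logarithm is necessary only for near-exponential phasematching. Finally, the design does not address the facet reflections and coupling losses that reduced the measured values in Ref. [1].

## Appendix

### Brightness ceilings

We have $B\le\sup_wJ(w)$, where $J(w)=\int|\phi(D(x,w-x))|^2dx$. Also $|\phi|\le L$, and $\int|\phi|^2dk\le2\pi L$ by Parseval's theorem. At fixed $w$, the derivatives of $D$ with respect to $x$ are $D'=K_s'-K_i'$ and $D''=K_s''+K_i''$.

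If $|D'|\ge\Delta\beta$, changing the variable from $x$ to $D$ gives Eq. (4).

If $D''\ge2h$, then $D'^2\ge4h(D-D_{\min})$ on each side of the minimum. Summing over the two sides,

$$J\le h^{-1/2}\int_0^\infty|\phi(D_{\min}+t)|^2\,t^{-1/2}dt .$$

Under the two constraints on $\phi$, this is largest when $|\phi|=L$ for $0<t<2\pi/L$. That gives Eq. (5).

### Phasematching function of the chirp

In the upper half-plane define

$$Q(z)=\exp\left(i\nu\log\frac{\ell+z}{\ell-z}\right),\qquad G(z)=\frac{\gamma-iz}{\gamma+iz}\,Q(z).$$

The argument of $(\ell+z)/(\ell-z)$ lies in $(0,\pi)$, so $e^{-\pi\nu}\le|Q|\le1$. On the segment $(-\ell,\ell)$ we have $|Q|=1$ and $g=Ge^{iz/\ell}$. Therefore $\phi(k)=\int_{-\ell}^{\ell}Ge^{ik'z}dz$, with $k'=k+1/\ell>0$.

Close the contour with the ray $z=\ell+te^{i\vartheta}$, where $\tan\vartheta=1/\nu$, and with its mirror image from $-\ell$. The function $G$ is bounded near $\pm\ell$ and at infinity, so the end points and the large arc contribute nothing. The only pole is at $i\gamma$. It contributes $4\pi\gamma Q(i\gamma)e^{-\gamma k'}=Ae^{-\gamma k}$, where

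$$A=4\pi\gamma\,e^{-2\nu\arctan(\gamma/\ell)-\gamma/\ell}\ge4\pi\gamma\,e^{-(2\nu+1)\gamma/\ell}=4\pi\gamma e^{-3/4}.$$

On the right-hand ray, the argument of $(\ell+z)/(\ell-z)$ is at least $\pi-\vartheta$. Since $\nu\vartheta\le1$, we get $|Q|\le e^{1-\pi\nu}$. There we also have $\operatorname{Re}z\ge\ell$ and $\operatorname{Im}z\le\operatorname{Re}z/\nu$, so

$$\left|\frac{\gamma-iz}{\gamma+iz}\right|^2=1+\frac{4\gamma\operatorname{Im}z}{|\gamma+iz|^2}\le1+\frac{4\gamma}{\nu\ell}\le1.3 .$$

The same bounds hold on the left-hand ray, because $G(-z^*)=G(z)^*$. Each ray has $\int_0^\infty e^{-k't\sin\vartheta}dt=\sqrt{1+\nu^2}/k'$. Thus

$$|E(k)|\le2\sqrt{1.3}\,e^{1-\pi\nu}\sqrt{1+\nu^2}\,/k'.$$

Since $5.2e^2<39$, Eq. (9) follows.

### Purity and brightness for quadratic dispersion

Suppose that $f_0$ is a product function and $\|f-f_0\|\le r\|f_0\|$ with $r<1$. The sine of the angle between $f$ and $f_0$ is then at most $r$, so the largest Schmidt weight is at least $1-r^2$. Consequently

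$$P\ge1-2r^2,\qquad B\ge(1-r)^2\|f_0\|^2/\|\alpha\|^2.\tag{17}$$

Under Eq. (11), $D$ is a positive definite quadratic form with determinant $ab(1-c/m)$. For any $F\ge0$,

$$\int F(D)\,dx\,dy=\frac{\pi}{\sqrt{ab(1-c/m)}}\int_0^\infty F(k)\,dk.\tag{18}$$

By Eqs. (8) and (9), $f=f_0+\alpha E(D)$ with $f_0=Ae^{-\gamma ax^2}e^{-\gamma by^2}$. Using $|\alpha|\le1$, we find

$$\|f_0\|^2=\frac{\pi A^2}{2\gamma\sqrt{ab}},\qquad\|\alpha\|^2=\sqrt{\frac{\pi}{2\gamma c}},\qquad\|\alpha E\|^2\le\frac{\pi\delta^2\ell}{\sqrt{ab(1-c/m)}}.$$

The squared relative error is therefore at most

$$\frac{2\gamma\ell\delta^2}{A^2\sqrt{1-c/m}}\le\frac{e^{3/2}(2\nu+1)\,\delta^2}{6\pi^2\sqrt{1-c/m}}.$$

This is below the $r^2$ of Eq. (12), because $39e^{3/2}/6\pi^2<3$. Moreover,

$$\frac{\|f_0\|^2}{\|\alpha\|^2}=A^2\sqrt{\frac{\pi c}{2\gamma ab}}\ge16\pi^2e^{-3/2}\sqrt{\frac{\pi c}{2ab}}\;\gamma^{3/2}.$$

Inserting $\gamma=3L/[8(2\nu+1)]$ gives the numerical factor $10.14\ldots$. Equation (17) now yields Eq. (13), and Eq. (14) follows since $10.1\,\pi^{3/2}>56$.

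### Dispersion of all orders

Here $C$ denotes positive constants, possibly different at each use, that depend only on the dispersion and the bands. By compactness there are $q_1,q_2>0$ such that $q_1u^2\le K_{s,i}(u)\le q_2u^2$ and $|K_p(w)|\le q_2w^2$. For $\gamma$ above a fixed length, it follows that

$$\int e^{-2\gamma(K_s+K_i)}\,dx\,dy\ge C/\gamma .$$

For statement (i), take $f_0=Ae^{-\gamma K_s}e^{-\gamma K_i}$. Then

$$\|f_0\|^2\ge C\gamma,\qquad \|\alpha\|^2\le C\gamma^{-1/2},\qquad \|\alpha E\|^2\le\pi\delta^2\ell/q .$$

The squared relative error is at most $C\nu^3e^{-2\pi\nu}$. Choose $\nu$ to be a sufficiently large multiple of $\ln(1/\varepsilon)$. Equation (17) then gives $P\ge1-\varepsilon$ and $B\ge C\gamma^{3/2}$, as claimed.

For statement (ii), set the pump (6) to zero for $|w|>W=\sqrt{\tau/\gamma}$, where $\tau$ is chosen below. Multiply $g$ by $e^{iq_2W^2z}$, which keeps $\theta$ odd. Wherever the pump is nonzero, the argument of $\phi$ becomes

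$$D+q_2W^2\ge K_s+K_i\ge q_1(x^2+y^2),$$

so Eq. (9) applies. With $f_0=Ae^{-q_2\tau}e^{-\gamma K_s}e^{-\gamma K_i}$, we obtain $f=f_0\mathbf 1_{|w|\le W}+\alpha E$.

The omitted region has $x^2+y^2>W^2/2$, so it carries at most a fraction $Ce^{-q_1\tau}$ of $\|f_0\|^2$. Since $|\alpha|\le e^{q_2\tau}$, the other error obeys

$$\|\alpha E\|^2/\|f_0\|^2\le Ce^{4q_2\tau}\nu^3e^{-2\pi\nu}.$$

Choose first $\tau$ and then $\nu$ as sufficiently large multiples of $\ln(1/\varepsilon)$. Then $P\ge1-\varepsilon$. Finally, $\|\alpha\|^2\le2We^{2q_2\tau}$ gives $B\ge C\gamma^{3/2}\tau^{-1/2}e^{-4q_2\tau}$, which proves the statement.

### Uniqueness of exponential phasematching

Assume Eq. (11). Let $\alpha$ be twice continuously differentiable, let $\phi$ be analytic on the real line, and let $f$ be a nonzero product. Put $F=\ln\phi$ locally. Wherever $f\ne0$ we have $\partial_x\partial_y\ln f=0$, that is,

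$$D_xD_yF''(D)-2cF'(D)=-(\ln\alpha)''(w).\tag{19}$$

With $\xi=(ax-by)/(a+b)$ and $d=m-c>0$,

$$D=dw^2+(a+b)\xi^2,\qquad D_xD_y=4d(d+m)w^2+4(a-b)d\,w\xi-4mD .$$

If $a\ne b$, comparing Eq. (19) at $\xi$ and $-\xi$ gives $F''=0$ on an interval. If $a=b$, differentiating with respect to $D$ at fixed $w$ gives

$$[4d(d+m)w^2-4mD]F'''(D)=(4m+2c)F''(D)$$

on an open set of $(w,D)$. The coefficient of $w^2$ forces $F'''=0$, and then $F''=0$. In both cases, analyticity makes $\phi$ an exponential everywhere.

### Optimality of the chirp

We use the standard duality method for bounded analytic functions [18]. Fix $\nu$ by $e^{\pi\nu}=1/[\rho\ln(1/\rho)]$ and set

$$T(z)=\frac{4\gamma^2}{(\gamma-iz)^2\,Q(z)} .$$

This function is analytic in the upper half-plane and satisfies $|T|\le4\gamma^2e^{\pi\nu}/|\gamma-iz|^2$. By the Paley–Wiener theorem, $T(z)=\int_0^\infty\tilde T(k)e^{ikz}dk$ with $\|\tilde T\|^2\le4\gamma e^{2\pi\nu}$.

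Since $|Q|=1$ on the waveguide, $|\int gT\,dz|\le4\pi\gamma$. On the other hand, $\int gT\,dz=\int_0^\infty\tilde T\phi\,dk$. By the Cauchy–Schwarz inequality, this differs from $AT(i\gamma)$ by at most $\sqrt2\rho e^{\pi\nu}A$. With $t=\gamma/\ell$ we have $T(i\gamma)=e^{2\nu\arctan t}\ge1$, and $\rho e^{\pi\nu}\to0$. Therefore, uniformly in $t$,

$$A^2\gamma^{-1/2}\le(1+o(1))\,16\pi^2\ell^{3/2}\,t^{3/2}e^{-4\nu\arctan t}.\tag{20}$$

Integrating $\phi$ against $e^{-\gamma k}$ over $k>0$ also gives $A\le2L/(1-\rho)$. We now distinguish three ranges of $t$.

- For $t\ge\nu^4$, the bound on $A$ makes $A^2\gamma^{-1/2}=O(\ell^{3/2}\nu^{-2})$.
- For $\nu^{-1/2}\le t\le\nu^4$, the right side of Eq. (20) decays faster than any power of $\nu$.
- For $t\le\nu^{-1/2}$, we have $\nu\arctan t=\nu t+o(1)$, and $t^{3/2}e^{-4\nu t}$ is largest at $t=3/(8\nu)$.

The last range dominates, and $\pi\nu\sim\ln(1/\rho)$ gives Eq. (15). The design (7) has $\rho^2=O(\nu^3e^{-2\pi\nu})$, $\gamma\sim3L/(16\nu)$ and $A\ge4\pi\gamma e^{-3/4}$, so it attains the bound.

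### Bounded chirp and poling errors

For a length $\zeta>0$, replace $Q(z)$ by $Q(z+i\zeta)/Q(i\zeta)$ and extend the waveguide to $|z|\le\ell+\nu\zeta$. At fixed height, $|Q|$ is largest above the midpoint, so $|g|\le1$ still holds. The mirror symmetry is kept, the amplitude tapers at the ends, and this factor's chirp is at most $\nu/\zeta$.

Start the rays at the new end points. Then $z+i\zeta$ runs along the original rays, and Eq. (9) holds with $\delta$ multiplied by $e^{2\nu\zeta/\ell}$. In our example, $\zeta=\ell/100$ lengthens the waveguide by 2.5 % and keeps $P>99.99\,\%$.

For an arbitrary error $\Delta g$ in the envelope, Eq. (18) and Parseval's theorem show that $r$ increases by at most $0.6\,\|\Delta g\|\,\gamma^{-1/2}(1-c/m)^{-1/4}$.

### Estimate for the Gaussian design

Take $D=\tfrac12\Delta\beta(x-y)+a(x^2+y^2)-cw^2$, $\phi\propto e^{-\sigma^2D^2/2}$ and the matched Gaussian pump, ignoring truncation. Without dispersion, $|f|^2$ is a product of Gaussians of variance $V=(\sigma\Delta\beta)^{-2}$.

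To first order in $a$ and $c$, the nonseparable relative correction to $f$ is

$$-\tfrac12\sigma^2\Delta\beta\,(a+c)\left[x(y^2-V)-y(x^2-V)\right].$$

Its mean square is $\sigma^4\Delta\beta^2(a+c)^2V^3$, and the impurity is twice this. The brightness is $2\pi\|g\|^2/\Delta\beta$. Together these give Eq. (16).

### Comparison table

Table 1. **Model brightness in mm²/fs at equal nonlinear coupling.** All rows except the first use $a=b=400$ fs²/mm and $c=150$ fs²/mm. An asterisk denotes a leading-order estimate. The other entries evaluate proved bounds.

| Design | Purity | $L=9$ mm | $L=36$ mm |
|---|---|---|---|
| Walk-off of Ref. [1], any pump and poling, Eq. (4) | any | ≤ 0.21 | ≤ 0.84 |
| Gaussian profile, smallest allowed walk-off, Eq. (16) | 99.99 %* | 0.073* | 0.59* |
| **This work, $\nu=2$** | ≥ 99.89 % | ≥ 0.71 | ≥ 5.6 |
| **This work, $\nu=2.5$** | ≥ 99.992 % | ≥ 0.56 | ≥ 4.4 |
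| **This work, $\nu=3$** | ≥ 99.9994 % | ≥ 0.44 | ≥ 3.5 |
| Any pump, poling and walk-off, Eq. (5) | any | ≤ 4.8 | ≤ 39 |
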